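\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}{Conjecture}
\newtheorem{prob}{Problem}
\theoremstyle{definition}\newtheorem{rmk}{Remark}
\theoremstyle{definition}\newtheorem*{defn}{Definition}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Ex{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\dist{\textup{dist}}
\def\av{\overline{\Delta}}

\begin{document}
\title{Minimal percolating sets in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $r$-neighbour bootstrap percolation, an infection spreads through a graph by taking over every vertex with at least $r$ infected neighbours. A \emph{minimal percolating set} is a set which infects the whole graph, although none of its proper subsets does. We prove that, for each fixed $r \ge 3$, the largest such set in the hypercube $[2]^d$ has size $\big( (r-1)^2/r + o(1) \big) 2^d/d$, and that the largest in the grid $[n]^d$ has size $\big( (r-1)^2/r + o(1) \big) n^d/(2d)$ when $n,d \to \infty$. For $r = 2$ we show that the largest density is instead $e^{-\Theta(d)}$, uniformly in $n$, which answers a question of Morris. We also prove that for $r \ge 3$ the maximal percolation time on the hypercube is $(r-1+o(1))2^d/d$, a sharp form of a conjecture of Hartarsky.
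\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph, let $r \in \N$, and suppose that a set $A \subset V(G)$ is infected at time zero. In \emph{$r$-neighbour bootstrap percolation}, each time step adds to the infected set all vertices with $r$ or more neighbours in it. We write $\<A\>_t$ for the set infected by time $t$, and $\<A\>$ for the union of these sets. We say that $A$ is \emph{closed} if $\<A\> = A$, and that it \emph{percolates} if $\<A\> = V(G)$.

The model is due to Chalupa, Leath and Reich~\cite{CLR}, and most work on it concerns random subsets of the grid $[n]^d = \{1,\ldots,n\}^d$. For fixed $d \ge r \ge 2$, the density at which percolation becomes likely was found asymptotically by Balogh, Bollob\'as, Duminil-Copin and Morris~\cite{BBDM}, following Aizenman and Lebowitz~\cite{AL}, Holroyd~\cite{Hol} and others. The case $r = 2$ with $d \to \infty$ is treated in~\cite{BB,BBM}. Among extremal questions, the oldest asks for the smallest percolating set. For the hypercube and fixed $r$, Morrison and Noel~\cite{MN} showed that it has size $(1+o(1))d^{r-1}/r!$; see~\cite{Noel,PS} for more recent results.

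We study the opposite extreme. A percolating set is \emph{minimal} if it has no percolating proper subset, and we let
$$E(G,r) \; = \; \max\big\{ |A| \,:\, A \textup{ is a minimal percolating set in } G \big\}.$$
In response to a question of Bollob\'as, Morris~\cite{Mor} proved that
$$\frac{4n^2}{33} + o(n^2) \; \le \; E([n]^2,2) \; \le \; \frac{(n+2)^2}{6}.$$
He posed the problem of finding $E(G,r)$ for other graphs and thresholds, and asked specifically how $E([n]^d,2)/n^d$ behaves when $d \to \infty$. Riedl studied trees~\cite{Rtree}, and determined $E([2]^d,2)$, which has order $2^{d/4}$~\cite{Rcube}. The arguments for grids and hypercubes depend on the fact that closed sets are unions of boxes, and this fails as soon as $r \ge 3$.

The closest earlier work that we know of for $r \ge 3$ is due to Hartarsky~\cite{Har}. He used a long path constructed by Evdokimov~\cite{Evd} to find very slowly percolating sets in the hypercube. He does not consider minimal sets, but his construction yields one of size $2^d / (d (\log d)^{O(1)})$.

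Our main theorem gives both the order of $E([n]^d,r)$ and, for hypercubes and large grids, its leading constant. Let $\Delta$ denote the maximum degree of $[n]^d$, which is $d$ if $n = 2$ and $2d$ otherwise, and let $\av = 2d(n-1)/n$ denote the average degree.

\begin{thm}\label{main}
Fix $r \ge 3$. As $d \to \infty$, uniformly in $n \ge 2$,
$$\left( \frac{(r-1)^2}{r} - o(1) \right) \frac{n^d}{\Delta} \; \le \; E([n]^d,r) \; \le \; \left( \frac{(r-1)^2}{r} + o(1) \right) \frac{n^d}{\av}.$$
In particular,
$$E([2]^d,r) \, \sim \, \frac{(r-1)^2}{r} \cdot \frac{2^d}{d}, \qquad \text{and} \qquad E([n]^d,r) \, \sim \, \frac{(r-1)^2}{r} \cdot \frac{n^d}{2d}$$
whenever $n$ and $d$ both tend to infinity.
\end{thm}

For fixed $n \ge 3$ the two bounds differ by the factor $n/(n-1)$, and we have not closed this gap. The constant arises as follows. As long as the infection is under control, a typical vertex has at most $r-1$ infected neighbours, so the infected set has density at most about $(r-1)/\av$. For every element of $A$ to be needed, about $|A|/(r-1)$ further vertices must be infected during this phase. Thus $A$ can take up only a proportion $(r-1)/r$ of the available room.

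The two-neighbour process behaves quite differently. Our second theorem answers Morris's question about high dimensions, up to the constant in the exponent.

\begin{thm}\label{two}
For all $n,d \ge 2$,
$$\left( \frac{n}{12} \right)^d \; \le \; E([n]^d,2) \; \le \; 2 \left( \frac{n+1}{2} \right)^d.$$
In particular, $E([n]^d,2)/n^d = e^{-\Theta(d)}$ as $d \to \infty$, uniformly in $n \ge 2$.
\end{thm}

The proof of Theorem~\ref{main} also applies to the \emph{maximal percolation time} $T(G,r)$, the largest number of steps that a percolating set can take to infect $G$. Przykucki~\cite{Prz} proved that $T([2]^d,2) = \lfloor d^2/3 \rfloor$. For $r \ge 3$, Hartarsky~\cite{Har} showed that
$$\frac{2^d}{d(\log d)^{O(1)}} \; \le \; T([2]^d,r) \; \le \; (4r+2) \frac{2^d}{d},$$
and conjectured that $2^d/d$ is the correct order.

\begin{thm}\label{time}
Fix $r \ge 3$. As $d \to \infty$, uniformly in $n \ge 2$,
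$$\big( r - 1 - o(1) \big) \frac{n^d}{\Delta} \; \le \; T([n]^d,r) \; \le \; \big( r - 1 + o(1) \big) \frac{n^d}{\av}.$$
In particular, $T([2]^d,r) \sim (r-1)2^d/d$.
\end{thm}

We take from~\cite{Har} the idea of a path which carries the infection, with $r-1$ infected neighbours at each vertex, to a set that is on the point of percolating. Our main task is to make the path and its infected neighbours an almost perfect $(r-1)$-fold packing of the grid.

In Section~\ref{cables} we construct such packings, which we call \emph{cables}. Sections~\ref{lower} and~\ref{upper} contain the lower and upper bounds of Theorem~\ref{main}. Theorems~\ref{two} and~\ref{time} are proved in Sections~\ref{sectwo} and~\ref{sectime}, and Section~\ref{further} lists some open problems. Asymptotic notation refers to $d \to \infty$ unless another variable is indicated, and implied constants never depend on $n$ or $d$.

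\section{Cables}\label{cables}

We write $\dist$ for graph distance, and call a shortest path a \emph{geodesic}. A path $P = (P_1,\ldots,P_M)$ in a grid is a \emph{snake} if $\dist(P_i,P_j) \ge \min\{|i-j|,3\}$ for all $i$ and $j$. A snake is an induced path. Since grids are bipartite, no vertex has more than two neighbours on a snake. Note also that a product of snakes is a copy of a grid, and that a snake in this smaller grid is a snake in the ambient one.

A \emph{subcube} is a product of intervals, each with one or two elements. A \emph{profile} is a set $F \subset [2]^f$ with $|F| \ge 2$, and with a distinguished element called the \emph{root}, such that every vertex of $[2]^f \setminus F$ has at most two neighbours in $F$. A \emph{copy} of $F$ is its image under an isomorphism from $[2]^f$ to a subcube. A vertex outside a subcube has at most one neighbour in it, so a vertex outside a copy of $F$ has at most two neighbours in the copy.

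\begin{defn}
An \emph{$F$-cable} consists of a path $u_1,\ldots,u_N$, called the \emph{spine}, and disjoint sets $F_1,\ldots,F_N$, called \emph{slices}, with the following properties.
\begin{itemize}
\item Each $F_t$ is either $\{u_t\}$, or a copy of $F$ with root $u_t$. We call $F_t$ and $u_t$ \emph{thin} in the first case and \emph{thick} in the second.
\item If $F_t$ and $F_{t+1}$ are both thick, then $F_{t+1} = F_t + (u_{t+1} - u_t)$.
\item Every edge between two slices either belongs to the spine, or joins corresponding vertices of consecutive thick slices.
\end{itemize}
We write $D = F_1 \cup \dots \cup F_N$. A \emph{run} is a maximal sequence of consecutive thick slices.
\end{defn}

We shall split the grid as $[n]^d = H \times G'$, where $H = [n]^h$ for a large constant $h$. Let $o = (1,\ldots,1) \in H$, and for $x \in H$ put
$$|x| \, = \, \dist(x,o) \qquad \text{and} \qquad \omega(x) \, = \, \big| \{ i : x_i \neq n \} \big|.$$
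The aim of this section is the following result. Its essential parts are $(a)$ and $(b)$; the others leave room for some additions in Section~\ref{lower}.

\begin{prop}\label{cable}
Fix $r \ge 3$, a profile $F$, and $0 < \eps < 1/10$. There exists $h \ge 2r+1$ such that, for all sufficiently large $d$ and all $n \ge 2$, the grid $[n]^d = H \times G'$ contains an $F$-cable with the following properties.
\begin{enumerate}
\item[$(a)$] Every vertex outside $D$ has at most $r-1$ neighbours in $D$.
\item[$(b)$] The thick slices contain at least $(1 - 7\eps)(r-1)n^d/\Delta$ vertices, and every run has at least $d$ slices.
\item[$(c)$] Every $(x,p) \in D$ has $\omega(x) \ge r+2$. The vertices $u_1$ and $u_N$ are thin, $u_N = (o,q_0)$ for some $q_0 \in G'$, and $D \setminus \{u_N\}$ is at distance at least $2$ from $(H \setminus \{o\}) \times \{q_0\}$.
\item[$(d)$] If $w$ is thin, or $w \in H \times \{q_0\}$, then only $O(1)$ vertices of $D$ lie within distance $4$ of $w$.
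\end{enumerate}
\end{prop}

Keep $r$, $F$ and $\eps$ fixed for the rest of the section. We shall divide $G'$ into three factors, which carry a tiling by snakes, a tiling by copies of $F$, and a family of codes. Both tilings rely on a simple observation.

\begin{obs}\label{subcubes}
The grid $[n]^{2k}$ contains disjoint $k$-dimensional subcubes which cover all but a proportion $5/k$ of its vertices.
\end{obs}

\begin{proof}
Partition $[n]$ into pairs of consecutive integers and at most one singleton. Taking products partitions $[n]^{2k}$ into subcubes. Each coordinate of a random vertex lies in a pair with probability at least $2/3$. By Chebyshev's inequality, its subcube has dimension less than $k$ with probability at most $5/k$. Subdivide the other subcubes.
\end{proof}

\begin{lemma}\label{profiles}
There exists $b \in \N$ such that, for every $n \ge 2$, there is a family $\cF$ of disjoint copies of $F$ in $[n]^b$ covering at least $(1-\eps)n^b$ vertices.
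\end{lemma}

\begin{proof}
We use Pippenger's theorem (see~\cite{PSp}): for all $j \ge 2$ and $\eta > 0$ there is $\zeta > 0$ such that, if a $j$-uniform hypergraph is regular of degree $R \ge 1$ and any two vertices lie in at most $\zeta R$ common edges, then some matching covers all but a proportion $\eta$ of the vertices.

Let $k > f$. By symmetry, the copies of $F$ in $[2]^k$ form a regular hypergraph, of degree $R$ say. Again by symmetry, two vertices at distance $i$ lie in at most $R|F|/\binom{k}{i} \le R|F|/k$ common copies if $1 \le i \le f$, and they lie in none if $i > f$. So for large $k$ there are disjoint copies covering all but a proportion $\eps/2$ of $[2]^k$. Now take $b = 2k$ and apply Observation~\ref{subcubes}.
\end{proof}

The snakes in the next lemma are very long, and yet each is close to few others.

\begin{lemma}\label{snakes}
Fix $K \in \N$, and let $d$ be large and $n \ge 2$. There exist $a \le \sqrt{d}$, $M \ge (nd)^K$, and a family $\cP$ of disjoint $M$-vertex snakes in $[n]^a$ covering at least $(1-\eps)n^a$ vertices, such that each snake is within distance $2$ of only $O(d^{1/4})$ others.
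\end{lemma}

\begin{proof}
We first show that for all $C \in \N$ and $\eta > 0$ there exists $k$ such that, for all large $m$,
\begin{equation}\label{few}
\text{at most $k$ disjoint snakes cover all but $\eta m^C$ vertices of $[m]^C$.}
\end{equation}
Fix a large integer $w$, and wind a ribbon of width $w$ back and forth across a large rectangle $[m] \times [m']$. To be precise, let $2 \le j \le w-1$. For $0 \le i < \lfloor m'/w \rfloor$, take the horizontal segment from column $w+1-j$ to column $m+1-j$, in row $iw+j$ if $i$ is even and in row $(i+1)w+1-j$ if $i$ is odd. Join segment $i$ vertically to segment $i+1$, on the right if $i$ is even and on the left if $i$ is odd. Consecutive rows differ by $2(w-j)+1 \ge 3$ or by $2j - 1 \ge 3$, so this gives a snake. The turns for different $j$ are nested, so the $w-2$ snakes are disjoint. The proportion of the rectangle that they cover tends to $1 - 2/w$ as $m,m' \to \infty$.

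Now~\eqref{few} follows by induction on $C$, the case $C = 1$ being trivial. Given boundedly many snakes in $[m]^{C-1}$, discard those with fewer than $\sqrt{m}$ vertices, and apply the construction above to $[m] \times P$ for each remaining snake $P$.

Next, let $m_0$ be the power of two in $(d^{1/25},2d^{1/25}]$, and let $m = \max\{n,m_0\}$, so that $m^{26} \ge nd$. We find a family $\cQ$ of disjoint $m$-vertex geodesics covering a proportion $1 - o(1)$ of a grid $[n]^\ell$. If $m = n$, take $\ell = 1$ and a single geodesic. Otherwise take $\ell = 2(m-1)$. By Observation~\ref{subcubes} it suffices to tile the cube $\F_2^{m-1}$, which can be done by a standard argument (see~\cite{Ram}). The non-zero vertices of the geodesic $Q = (0,e_1,e_1+e_2,\ldots,e_1 + \dots + e_{m-1})$ form a basis, so some linear map to $\F_2^{\log_2 m}$ is bijective on $Q$. The translates of $Q$ by the kernel of this map partition the cube. In either case, each member of $\cQ$ is within distance $2$ of $O(m_0^3)$ others.

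Put $C = 26K+1$, $a = C\ell$ and $\eta = \eps/3$. The products of $C$ members of $\cQ$ are disjoint copies of $[m]^C$, and cover a proportion $1 - o(1)$ of $[n]^a$. Two products within distance $2$ differ in at most two factors, so each is within distance $2$ of $O(m_0^6) = O(d^{1/4})$ others. Apply~\eqref{few} in each product, and cut the snakes into pieces with $M = \lfloor \eta m^C/k \rfloor$ vertices, discarding the remainders. This loses at most $\eta m^C$ further vertices per product, and leaves $O(1)$ snakes in each.
\end{proof}

The codes that we need are variants of those of Golomb and Welch~\cite{GW} when $n \ge 3$, and of Kabatyanskii and Panchenko~\cite{KP} when $n = 2$.

\begin{lemma}\label{codes}
Let $d$ be large, $n \ge 2$ and $d' \le d$. There exist an abelian group $\Gamma$ with $|\Gamma| \le (1+\eps)\Delta$, a set $\Gamma_0 \subset \Gamma$ with $|\Gamma_0| \ge \sqrt{d}$, and a map $\phi : [n]^{d'} \to \Gamma$, such that $\phi$ is injective on the neighbourhood of each vertex, and $\phi(y) - \phi(y') \notin \Gamma_0 - \Gamma_0$ whenever $y$ and $y'$ are adjacent.
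\end{lemma}

\begin{proof}
If $n \ge 3$, let $k = \lceil \sqrt{d} \rceil$, and take $\Gamma = \Z_{2(d+k)+1}$, $\Gamma_0 = \{1,\ldots,k\}$ and $\phi(y) = \sum_i (k+i)y_i$.

If $n = 2$, let $\xi = \log_2 ((1+\eps/2)d)$, $j = \lfloor \xi^{1/3} \rfloor$ and $k = \lfloor \xi/j \rfloor$, so that $j \le \xi/k \le j + o(1)$ and $k = O(j^2)$. Let $q$ be the least prime with $q \ge 2^{\xi/k}$. By Hoheisel's theorem~\cite{Hoh}, the least prime above $x$ is $x + O(x^{c})$ for an absolute constant $c < 1$. Hence
$$2^j \le q = (1+o(1))2^j \qquad \text{and} \qquad q^k = (1+o(1))2^\xi,$$
and so $(2^j - 1)q^{k-1} \ge d$. We may therefore divide the coordinates into blocks of size at most $2^j - 1$, indexed by distinct vectors $v \in \{1\} \times \F_q^{k-1}$. Label the coordinates in each block by distinct non-zero elements of $\F_2^j$. Let $\sigma_v(y)$ be the sum of the labels of those coordinates in block $v$ at which $y$ equals $2$. Fix an injection $\iota : \F_2^j \to \F_q$, and set
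$$\Gamma = \F_q^k, \qquad \Gamma_0 = \{0\} \times \F_q^{k-1}, \qquad \phi(y) = \sum_v \iota\big( \sigma_v(y) \big) \, v.$$
Changing one coordinate of $y$ in block $v$ adds a non-zero multiple of $v$ to $\phi(y)$, and different coordinates of the block give different multiples. Both properties follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cable}]
Choose $h \ge 2r+1$ so large that, for every $n \ge 2$, the set
$$X \, = \, \big\{ x \in H \,:\, |x| \ge 10 \text{ and } \omega(x) \ge r+2 \big\}$$
has at least $(1-\eps)n^h$ elements. Put $\rho = 2f + 10$ and $K = h + \rho + 10$. Write $G' = G_1 \times G_2 \times G_3$, where $G_1 = [n]^a$ carries the family $\cP$ of Lemma~\ref{snakes}, $G_2 = [n]^b$ carries the family $\cF$ of Lemma~\ref{profiles}, and $G_3$ carries the map $\phi$ of Lemma~\ref{codes}. Note that $|G_3| \ge n^{d/2}$, which for large $d$ exceeds any fixed power of $nd$.

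We shall pack many `tubes', whose ends lie in $\{o\} \times G'$, and then join almost all of them up inside that set.

\medskip
\noindent \underline{Step 1}: Packing the tubes.
\medskip

List $X = \{x^1,\ldots,x^k\}$ so that $|x^1| \ge \dots \ge |x^k|$, and fix a geodesic $\lambda_i$ from $x^i$ to $o$. Let $\mu = \lfloor \eps M/n^h \rfloor$, and define
$$I_i \, = \, \{ (i-1)\mu + 1, \ldots, i\mu - 2 \} \qquad \text{and} \qquad I_i' \, = \, M + 1 - I_i.$$
Given $i \in [k]$ and $P \in \cP$, an \emph{$(i,P)$-arch} is a path in $H \times G_1$ of the form
$$\big( \lambda_i \times \{P_\alpha\} \big) \, \cup \, \big( \{x^i\} \times \{P_\alpha,\ldots,P_\beta\} \big) \, \cup \, \big( \lambda_i \times \{P_\beta\} \big),$$
where $\alpha \in I_i$ and $\beta \in I_i'$. It is a snake, made of two \emph{legs} and a \emph{top}, and its top has at least $(1-2\eps)M$ vertices. For $F' \in \cF$, the \emph{territory} of $(i,P,F')$ is the subset of $H \times G_1 \times G_2$ obtained by taking the product of the union of all $(i,P)$-arches with $F'$.

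Colour $H$ greedily with $O(1)$ colours, so that distinct vertices of the same colour are at distance at least $5$. Colour $\cP$ with $O(d^{1/4})$ colours and $\cF$ with $O(1)$ colours, so that distinct members of the same colour are at distance at least $3$. The colour of a territory is the triple of colours of $x^i$, $P$ and $F'$.

We claim that distinct territories are disjoint, and that those of the same colour are at distance at least $3$. This is clear unless they share $P$ and $F'$, so consider an $(i,P)$-arch and a $(j,P)$-arch with $i < j$. The legs of the first are at least three steps along $P$ from every vertex of the second, and hence at distance at least $3$ from it. The top of the first misses the second, since $|x^i| \ge |x^j|$ implies $x^i \notin \lambda_j$. Finally, if $x \in \lambda_j$ and $\dist(x,x^i) \le 2$, then $\dist(x,x^j) = |x^j| - |x| \le 2$, so $x^i$ and $x^j$ have different colours. This proves the claim.

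There are $O(d^{1/4})$ colours of territories, so we can assign to them disjoint sets $\Gamma_c \subset \Gamma_0$, each of size $r-1$. Given $\gamma \in \Gamma$, an \emph{address} is a quadruple $(i,P,F',y)$ with $y \in G_3$ and $\phi(y) \in \gamma + \Gamma_c$, where $c$ is the colour of the territory of $(i,P,F')$. By averaging, we may fix $\gamma$ so that the set $\cA$ of addresses satisfies
\begin{equation}\label{addresses}
|\cA| \; \ge \; k \, |\cP| \, |\cF| \, |G_3| \, \frac{r-1}{|\Gamma|} \; \ge \; (1 - 4\eps) \, \frac{(r-1) \, n^d}{M |F| \Delta}.
\end{equation}
A \emph{tube} with this address is a set $\pi \times F' \times \{y\}$, where $\pi$ is an $(i,P)$-arch.

\medskip
\noindent \underline{Claim 1}: Choose at most one tube for each address, and let $z \in [n]^d$. Then either at most one chosen tube is within distance $1$ of $z$, or $z$ lies in no chosen tube and has at most $r-1$ neighbours in their union.

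\begin{proof}[Proof of claim]
Write $z = (v,y)$ with $y \in G_3$. If $\phi(y) \in \gamma + \Gamma_0$, then no neighbour of $y$ occurs in an address. The addresses in which $y$ occurs have distinct territories of a single colour, so the first alternative holds.

Otherwise $y$ occurs in no address. Any neighbour of $z$ in a tube then has the form $(v,y')$ with $\phi(y') \in \gamma + \Gamma_c$, where $c$ is the colour of the unique territory containing $v$. There are at most $r-1$ such neighbours, since $\phi$ is injective on the neighbourhood of $y$.
\end{proof}

In particular, tubes with different addresses are disjoint. Each has at least $M$ vertices, so $|\cA| \le n^d/M$.

\medskip
\noindent \underline{Step 2}: Joining the tubes.
\medskip

The \emph{entrance} and \emph{exit} of a tube are the vertices $p = (P_\alpha,s,y)$ and $q = (P_\beta,s,y)$ of $G'$, where $s$ is the root of $F'$. A \emph{random tube} is obtained by choosing an address uniformly, and then choosing $\alpha \in I_i$ and $\beta \in I_i'$ uniformly and independently. The entrance determines the address and $\alpha$, and the exit determines the address and $\beta$. So by~\eqref{addresses}, for all $v \in G'$ and $y' \in G_3$,
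\begin{equation}\label{spread}
\Pr(p = v), \, \Pr(q = v) \, \le \, \frac{1}{|\cA|(\mu - 2)} \, = \, \frac{O(d)}{|G'|} \qquad \text{and} \qquad \Pr(y = y') \, = \, \frac{O(d)}{|G_3|}.
\end{equation}
For $v,v' \in G'$, let $L(v,v')$ be the geodesic from $v$ to $v'$ which corrects the coordinates one at a time, from last to first. It moves first in $G_3$, then in $G_2$, and then in $G_1$.

\medskip
\noindent \underline{Claim 2}: There exist $q_0 \in G'$ and a sequence of $J \ge (1-\eps)|\cA|$ tubes with distinct addresses, with entrances $p_j$ and exits $q_j$, such that the following hold.
\begin{itemize}
\item The sets $L_j = L(q_{j-1},p_j)$ for $j \in [J]$, and $L_{J+1} = \{q_J\}$, are pairwise at distance more than $\rho$.
\item If $y_j$ is the $G_3$-coordinate of $q_j$, then for each $j \in [J]$ it is at distance more than $\rho$ from both $y_0$ and $y_{j-1}$.
\end{itemize}

\begin{proof}[Proof of claim]
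For $v \in G'$ and $Z \subset G'$, let $\theta(v,Z)$ be the probability that $L(v,p')$ meets $Z$, where $p'$ is the entrance of a random tube. Let $Z_j$ be the set of vertices within distance $\rho$ of $L_1 \cup \dots \cup L_j$. We choose the tubes one at a time, maintaining the inequality
\begin{equation}\label{free}
\theta(q_j,Z_j) \; \le \; \eps/2.
\end{equation}
This holds for $j = 0$ with any $q_0$, since $Z_0 = \emptyset$.

Suppose that $j < (1-\eps)|\cA|$ tubes have been chosen. Take a random tube, with entrance $p$ and exit $q$, and let $Z'$ be the set of vertices within distance $\rho$ of $L(q_j,p)$. Then
$$|Z'| = O(nd^{\rho+1}) \qquad \text{and} \qquad |Z_j| = O\big( n^{h+1} d^{\rho+1} |G'| / M \big).$$
Let $p'$ be the entrance of a second, independent random tube. If $v \in L(q,p')$, then $v$ agrees with $q$ before some coordinate and with $p'$ after it. For a given $v$ this holds for at most $dn|G'|$ pairs $(q,p')$, so by~\eqref{spread} it has probability $O(nd^3/|G'|)$. Hence
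$$\Ex \, \theta(q,Z_j) \; = \; O\big( n^{h+2} d^{\rho+4} / M \big) \; = \; o(1).$$
Next, condition on the address and on $\alpha$. This fixes $Z'$ and leaves $\beta$ uniform. Every vertex of $L(q,p')$ has either the same $G_1$-coordinate as $q$, or the same $G_3$-coordinate as $p'$. Therefore
$$\Ex \, \theta(q,Z') \; \le \; O(nd^{\rho+1}) \left( \frac{1}{\mu - 2} + \frac{d}{|G_3|} \right) \; = \; o(1).$$

By Markov's inequality, $\theta(q,Z_j \cup Z') \le \eps/2$ with probability $1 - o(1)$. By~\eqref{spread}, the condition on the $G_3$-coordinate also holds with probability $1 - o(1)$. The address is new with probability at least $\eps$, and by~\eqref{free} the path $L(q_j,p)$ meets $Z_j$ with probability at most $\eps/2$. So some tube satisfies all four requirements, and we choose it next. When we stop, \eqref{free} implies that $q_J \notin Z_J$.
\end{proof}

\noindent \underline{Step 3}: The cable.
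\medskip

Start at $(o,q_0)$. For $j = 1,\ldots,J$ in turn, follow $\{o\} \times L_j$, and then follow the path $\pi \times \{s\} \times \{y_j\}$ through the $j^{th}$ tube from $(o,p_j)$ to $(o,q_j)$. The spine is the resulting path, numbered in reverse, so that $u_N = (o,q_0)$. The \emph{height} of a vertex $(x,p) \in H \times G'$ is $|x|$. Spine vertices of height at most $2$ are declared thin. Every other spine vertex has the form $(v,s,y_j)$ with $v \in \pi$, and its slice is $\{v\} \times F' \times \{y_j\}$. The slices are disjoint, because the tubes are disjoint and so are the sets $L_j$.

The $j^{th}$ \emph{junction} is the part of the spine formed by $\{o\} \times L_j$ and the one or two legs attached to it. It is a snake, since each leg forms a geodesic together with $\{o\} \times L_j$, and two legs of a junction are more than $\rho$ apart. Every vertex of $D$ of height less than $10$ lies in a slice of some junction. Slices have diameter at most $f$, so slices of different junctions are at distance more than $10$.

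Let $z$ be any vertex. If $z$ has height at most $1$, then its neighbours in $D$ are thin vertices of a single junction. There are at most two of them, and if $z \in D$ then they are its neighbours on the spine.

If $z$ has height at least $2$, then its neighbours in $D$ lie in the chosen tubes. In the second case of Claim~1, $z \notin D$ and it has at most $r-1$ such neighbours. In the first case they all lie in one tube $\pi \times F' \times \{y\}$, and there are three possibilities. If $z$ is outside this tube, then it has at most two neighbours in it, since the same is true of each factor. If $z$ is in the tube but not in $D$, then it has at most one thin neighbour and one neighbour of height $3$ in $D$. If $z \in D$, then its edges in $D$ are of the permitted kinds, because $\pi$ is induced. We have therefore constructed an $F$-cable, and $(a)$ holds because $2 \le r-1$.

Each chosen tube contributes one run, of at least $(1-2\eps)M \ge d$ slices, so $(b)$ follows from~\eqref{addresses} and Claim~2. The function $\omega$ does not decrease as we move along $\lambda_i$ towards $o$. By Claim~2, the only vertices of $D$ within distance $4$ of $H \times \{q_0\}$ are the first five vertices of $\{o\} \times L_1$. This gives $(c)$, and also $(d)$ for $w \in H \times \{q_0\}$. Finally, if $w$ is thin, then all vertices of $D$ within distance $4$ of $w$ lie in slices of its own junction. A junction is a union of at most three geodesics, so there are $O(1)$ such vertices.
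\end{proof}

\section{A large minimal set}\label{lower}

We next add a set which carries the infection past the thin vertices, and which percolates once the end of the spine is reached.

\begin{lemma}\label{trigger}
For the cable of Proposition~\ref{cable}, if $d$ is large, there is a set $B \subset [n]^d \setminus D$ such that
\begin{enumerate}
\item[$(i)$] each thin vertex has exactly $r-1$ neighbours in $B$, and the other vertices of $D$ have none;
\item[$(ii)$] each vertex outside $B \cup D$ has at most $r-1$ neighbours in $(B \cup D) \setminus \{u_N\}$;
\item[$(iii)$] $B \cup \{u_N\}$ percolates.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
$$\Phi = \big\{ (x,q_0) : \omega(x) \ge r+2 \big\} \qquad \text{and} \qquad \Omega = \big\{ (x,p) \in H \times G' : \omega(x) \le r-2 \big\},$$
and let $U$ consist of $\Phi$ and the thin vertices. Assign $r-1$ coordinates to each $w \in U$, subject to two rules. Every vertex of $D \cup \Phi$ within distance $4$ of $w$ must agree with $w$ in these coordinates, and none of them may be assigned to another vertex of $U$ within distance $4$ of $w$. By $(d)$, and since $h$ is constant, only $O(1)$ coordinates are forbidden for each $w$, so this can be done greedily.

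For each coordinate $j$ assigned to $w$, choose one neighbour $v$ of $w$ with $v_j \neq w_j$, and call it a \emph{helper} of $w$. Let $B$ consist of $\Omega$ and the helpers, and let $D^+$ consist of $D \cup \Phi$ and the helpers.

By the two rules, $v \notin D \cup \Phi$, it is the helper of no other vertex, and it is the only vertex of $D^+$ within distance $3$ of $w$ that differs from $w$ in coordinate $j$. If $z \neq w$ is a neighbour of $v$, then $z_j \neq w_j$. Hence $z \notin D^+$, and $z$ has at most one neighbour in $D^+$ besides $v$. Moreover $\omega \ge r+1$ throughout $D^+$, so $\dist(D^+,\Omega) \ge 3$. This proves $(i)$.

For $(ii)$, let $z \notin B \cup D$. If $z \in \Phi$, then by $(c)$ the only neighbours to be counted are its $r-1$ helpers. If $z = (x,p)$ has a neighbour in $\Omega$, then $\omega(x) = r-1$, so $z$ has at most $r-1$ neighbours in $\Omega$ and none in $D^+$. If $z \notin \Phi$ is adjacent to a helper, then it has at most two neighbours in $D^+$. In the remaining case we apply $(a)$.

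For $(iii)$, note that $\Phi$ is connected and contains $u_N$, and that each of its vertices has $r-1$ helpers. So $\Phi$ is infected. A vertex $x \in H$ with $\omega(x) \le r+1$ has at least $h - r - 1 \ge r$ neighbours with a larger value of $\omega$, so all of $H \times \{q_0\}$ is infected. Now suppose that $H \times \{q\}$ is infected and that $p$ is adjacent to $q$. Each vertex of $(H \times \{p\}) \setminus \Omega$ has one neighbour in $H \times \{q\}$, and at least $r-1$ neighbours in $H \times \{p\}$ which are closer to $((n,\ldots,n),p)$. By induction on this distance, $H \times \{p\}$ is infected. Since $G'$ is connected, we are done.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Let $F \subset [2]^{r-1}$ be a star, consisting of a root and its $r-1$ neighbours. This is a profile. Take the cable given by Proposition~\ref{cable} and the set $B$ given by Lemma~\ref{trigger}. Let $A_0$ be the set of all non-root vertices of thick slices, and put
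$$A \; = \; A_0 \cup B \cup \{u_1\}.$$
Every spine vertex has exactly $r-1$ neighbours in $A_0 \cup B$. The infection therefore travels along the spine to $u_N$, and $A$ percolates by $(iii)$.

Now let $v \in A_0 \cap F_t$. We claim that the set
$$C \; = \; \big( A \setminus \{v\} \big) \cup \{u_1,\ldots,u_{t-1}\}$$
is closed. Indeed, each of $u_t,\ldots,u_N$ has exactly $r-1$ neighbours in $C$. The vertex $v$ has at most two, one in each adjacent slice. All other vertices outside $C$ are covered by $(ii)$.

Thus $A \setminus \{v\}$ does not percolate, and so a minimal percolating subset of $A$ must contain all of $A_0$. By $(b)$,
$$E([n]^d,r) \; \ge \; |A_0| \; \ge \; \frac{r-1}{r} \cdot (1 - 7\eps)(r-1) \frac{n^d}{\Delta}.$$
Since $\eps$ was arbitrary, the bound follows.
\end{proof}

\section{An upper bound}\label{upper}

In this section $G$ is a finite graph with vertex set $V$ and minimum degree $\delta > r$, in which any two vertices have at most $\kappa$ common neighbours. For $[n]^d$ we have $\delta = d$ and $\kappa = 2$.

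Given sets $X_1,\ldots,X_m \subset V$, write $S_i = X_1 \cup \dots \cup X_i$ and $S = S_m$. Call the sequence \emph{slow} if $X_i \cap \<S_{i-1}\>_4 = \emptyset$ for every $i$. We first bound the size of a slow sequence of small sets, and then extract such a sequence from a minimal percolating set.

\begin{lemma}\label{slow}
If $X_1,\ldots,X_m$ is slow and $|X_i| \le b$ for every $i$, then
$$\sum_{s \in S} \big( \deg(s) - r - \kappa b \big) \; \le \; \left( r - 1 + \frac{r + \kappa b}{\delta - r} \right) |V|.$$
\end{lemma}

\begin{proof}
The sets $X_i$ are disjoint. For $s \in X_i$, call a pair $(s,v)$ \emph{clean} if $s$ is the unique neighbour of $v$ in $X_i$ and $v \notin \<S_{i-1}\>_3$. Since $s \notin \<S_{i-1}\>_4$, it has at most $r-1$ neighbours in $\<S_{i-1}\>_3$. So there are at least $\deg(s) - r - \kappa b$ clean pairs $(s,v)$.

For a given $v$, the clean pairs $(s,v)$ come from different sets $X_i$. If the last of these sets is $X_i$, then $v$ has at most $r-1$ neighbours in $S_{i-1}$, so there are at most $r$ such pairs. Let $Y_i$ be the set of $v$ for which there are exactly $r$, the last coming from $X_i$. The total number of clean pairs is at most $(r-1)|V| + \sum_i |Y_i|$.

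To bound the sum, count the pairs $(v,u)$ of adjacent vertices such that, for some $i$, we have $v \in Y_i$ and $u \notin X_i \cup \<S_{i-1}\>_2$. Each $v \in Y_i$ has one neighbour in $X_i$ and at most $r-1$ in $\<S_{i-1}\>_2$, and so gives at least $\delta - r$ pairs. Now fix $u$, and let $i$ be the largest index for which it occurs. Since $Y_1 \cup \dots \cup Y_{i-1} \subset \<S_{i-1}\>_1$, the vertex $u$ has at most $r-1$ neighbours in this union. It has at most $\kappa b$ neighbours in $Y_i$, since each of them is also adjacent to a vertex of $X_i$. Hence $(\delta - r) \sum_i |Y_i| \le (r + \kappa b)|V|$.
\end{proof}

\begin{cor}\label{slowgrid}
A slow sequence in $[n]^d$ whose sets have size $O(\sqrt{d})$ satisfies $|S| \le (r - 1 + o(1)) n^d / \av$.
\end{cor}

\begin{proof}
The degree of a random vertex is a sum of $d$ independent variables with values in $\{1,2\}$. By Hoeffding's inequality, only $o(n^d/d)$ vertices have degree less than $\av - d^{2/3}$. Every term of the sum in Lemma~\ref{slow} is positive, and each of the other vertices of $S$ contributes at least $(1 - o(1))\av$.
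\end{proof}

\begin{lemma}\label{clusters}
Let $A$ be a minimal percolating set in $G$, and let $k$ be an integer with $2 \le k \le \delta - r$. There is a slow sequence of sets of size at most $rk$ such that
$$r|A| \; \le \; \left( r - 1 + \frac{1}{k} \right) |S|.$$
\end{lemma}

\begin{proof}
For $a \in A$, let $U(a) = V \setminus \<A \setminus \{a\}\>$ be the set of vertices which depend on $a$. By minimality, $U(a) \cap A = \{a\}$. At most $r-1$ neighbours of $a$ lie outside $U(a)$, so $|U(a)| > k$.

List $V \setminus A$ in order of infection, breaking ties arbitrarily. For each listed vertex choose $r$ \emph{parents}: neighbours which lie in $A$ or come earlier in the list. If $v \in U(a) \setminus \{a\}$, then some parent of $v$ lies in $U(a)$.

We maintain a family of disjoint \emph{clusters}, starting with the singletons of $A$. A cluster is \emph{small} if it has fewer than $k$ vertices. Process the listed vertices in order. On reaching $v$, consider the small clusters $X$ such that $v \in U(a)$ for some $a \in X \cap A$. If there are any, merge all of them and add $v$ to the result. Otherwise do nothing. This rule preserves the following property:
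\begin{itemize}
\item[$(*)$] if $X$ is a small cluster and $a \in X \cap A$, then $X$ contains every vertex of $U(a)$ processed so far.
\end{itemize}

By $(*)$, each cluster merged at $v$ contains a parent of $v$, so at most $r$ clusters are merged. Thus no cluster ever has more than $rk$ vertices, and each added vertex reduces the number of clusters by at most $r-1$. By $(*)$ again, no cluster is small at the end. If $S$ is the union of the final clusters, then counting them gives
$$|A| - (r-1)\big( |S| - |A| \big) \; \le \; |S|/k,$$
which is the required inequality.

Number the final clusters $X_1,\ldots,X_m$ in the order in which they were formed, and let $a \in X_i \cap A$. Just before $X_i$ was formed, $a$ lay in a small cluster, and $X_1,\ldots,X_{i-1}$ already existed. By $(*)$ they are disjoint from $U(a)$. Since $V \setminus U(a)$ is closed, $\<S_{i-1}\>$ is also disjoint from $U(a)$. Every vertex of $X_i$ belongs to $U(a)$ for some $a \in X_i \cap A$, so the sequence is slow.
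\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Apply Lemma~\ref{clusters} with $k = \lceil \sqrt{d} \rceil$, and bound $|S|$ by Corollary~\ref{slowgrid}.
\end{proof}

\begin{rmk}
Taking $k = \lceil \sqrt{\delta/\kappa} \rceil$, the same two lemmas give
$$E(G,r) \; \le \; \left( \frac{(r-1)^2}{r} + o(1) \right) \frac{|V|}{\delta}$$
for any sequence of $\delta$-regular graphs with $\kappa = o(\delta)$. For $r \ge 3$, the hypercube is therefore asymptotically extremal among all such graphs.
\end{rmk}

\section{Proof of Theorem~\ref{two}}\label{sectwo}

In this section $r = 2$, and we work in $\Z^d$. A \emph{box} is a product of finite intervals, and a set $B$ \emph{spans} a box $R$ if $\<B\> = R$. We recall some standard facts (see~\cite{AL,BBM}). Boxes are closed, and two boxes at distance at most $2$ span the smallest box containing both. Start from the points of a finite set $B$, and merge such pairs for as long as possible. This shows that $\<B\>$ is a union of boxes at pairwise distance at least $3$, each spanned by a subset of $B$. If $B$ spans a box and $|B| \ge 2$, then the last merger partitions $B$ into two non-empty sets, each of which spans a box.

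\begin{proof}[Proof of the lower bound in Theorem~\ref{two}]
We adapt the gluing of corner-avoiding sets in~\cite{Mor}. Call a pair $A_0 \subset A$ \emph{guarded} if $A$ spans a box $R$, and some corner $p$ of $R$ lies outside $\<A \setminus \{v\}\>$ for every $v \in A_0$. By symmetry we may take $R = \prod_i [0,\ell_i]$ and $p = (\ell_1,\ldots,\ell_d)$.

Given $i \neq j$, we can double $|A_0|$ at the cost of replacing $(\ell_i,\ell_j)$ by $(2\ell_i + 4,\ell_j + 2)$. To see this, let $q = p + e_i + e_j$, $A^+ = A \cup \{q\}$ and $R^+ = \<A^+\>$. Let $\tau$ be the half-turn
$$x_i \mapsto 2\ell_i + 4 - x_i, \qquad x_j \mapsto \ell_j - x_j.$$
Since $\dist(R^+,\tau R^+) = 2$, the set $A^+ \cup \tau A^+$ spans a box of the stated size. For $v \in A_0$, the closed sets $\<A \setminus \{v\}\>$, $\{q\}$ and $\tau R^+$ are pairwise at distance at least $3$. So if $v$ is deleted, or symmetrically if $\tau v$ is deleted, then the infection stays in $R^+ \cup \tau R^+$. This set misses the corners with $x_i = 2\ell_i + 4$ and $x_j = \ell_j + 1$. Hence the pair $A_0 \cup \tau A_0 \subset A^+ \cup \tau A^+$ is guarded.

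We may assume that $n \ge 12$. Choose $m = 2^k$ with $n/12 < m \le n/6$, and start with
$$A_0 \, = \, A \, = \, \{ e_2, \, e_1, \, 3e_1, \, \ldots, \, (2m-1)e_1 \},$$
which is guarded with $p = (2m-1)e_1 + e_2$. For $i = 2,\ldots,d$ in turn, double $k$ times with $j = i-1$. We obtain a guarded pair with $|A_0| \ge m^d$, in which every $\ell_i$ is at most $5m - 4 + 2k \le n - 4$.

Place its box in $[n]^d$ with the corner opposite to $p$ at $(1,\ldots,1)$. Add to $A$ the whole box with opposite corners $p + 2e_1$ and $(n,\ldots,n)$. This box is at distance $2$ from $p$, and at least $3$ from the rest of $R$. So the resulting set percolates in $[n]^d$, and each of its percolating subsets contains $A_0$.
\end{proof}

For the upper bound we use the decomposition into three boxes from~\cite{Mor}, together with a weight that is suited to all dimensions. Let $n_i(R)$ be the number of points in the projection of a box $R$ to axis $i$, and set
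$$\nu(R) \; = \; \prod_{i=1}^d \frac{n_i(R) + 1}{2}.$$

\begin{proof}[Proof of the upper bound in Theorem~\ref{two}]
We prove by induction on $|A|$ that if $A$ is a minimal set spanning a box $R$, then $|A| \le 2\nu(R)$. This is clear if $|A| = 1$, so let $|A| \ge 2$. Note that any subset of $A$ which spans a box does so minimally.

Among the boxes spanned by proper subsets of $A$, choose $S$ with $\nu(S)$ largest. Then $S \neq R$, and $A \cap S$ spans $S$. Since $R$ is connected, some set $B \subset A \setminus S$ spans a box $T$ with $\dist(S,T) \le 2$; choose $B$ minimal with this property. The set $(A \cap S) \cup B$ spans a box strictly containing $S$, so it equals $A$. If $|B| = 1$ we are done, since $\nu(R) \ge \nu(S) + 1/2$. Otherwise $B$ splits into two sets spanning boxes $P,Q \subset T$, each at distance at least $3$ from $S$.

For a box $Y \subset R$, put $g_i(Y) = (n_i(Y) + 1)/(n_i(R) + 1)$ and $g(Y) = \prod_i g_i(Y) = \nu(Y)/\nu(R)$. By the induction hypothesis, it suffices to show that
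\begin{equation}\label{goal}
g(S) + g(T) \le 1 \qquad \text{or} \qquad g(S) + g(P) + g(Q) \le 1.
\end{equation}
Since $g(T) \le g(S)$, we may assume that $g(S) > 1/2$. Writing $x_i = 1 - g_i(S)$, we then have $\sum_i x_i < \ln 2$.

Say that $Y$ is \emph{$i$-far} if the projections of $Y$ and $S$ to axis $i$ are at distance at least $2$. In this case $n_i(Y) + 1 \le n_i(R) - n_i(S)$, so $g_i(Y) \le x_i$. If these projections are at distance $1$, then similarly $g_i(Y) \le 2x_i$.

\medskip
\noindent Case 1: One of $P$ and $Q$, say $P$, is not $i$-far for any $i$.
\medskip

There are three axes on which the projections of $P$ and $S$ are at distance $1$. Given any $i$, name them $j$, $k$ and $\ell$ so that $i \notin \{j,k\}$. Using the AM--GM inequality twice, and $(\ln 2)^2 < 1/2$, we obtain
$$g(P) \; \le \; 8 x_j x_k x_\ell \; \le \; \frac{(x_j + x_k)(x_j + x_k + x_\ell)^2}{2} \; \le \; \frac{x_j + x_k}{4}.$$
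On the other hand,
$$1 - x_i \; \ge \; \frac{g(S)}{(1-x_j)(1-x_k)} \; \ge \; g(S) + \frac{x_j + x_k}{2}.$$
So $g(P) \le (1 - x_i - g(S))/2$ for every $i$. Either $Q$ satisfies the same bound, or it is $i$-far for some $i$, and then $g(Q) \le x_i$. In both cases~\eqref{goal} holds.

\medskip
\noindent Case 2: $P$ and $Q$ are both $i$-far for the same $i$.
\medskip

If they lie on the same side of $S$ in direction $i$, then $T$ is $i$-far, and so $g(T) \le x_i$. If they lie on opposite sides, then $n_i(P) + n_i(Q) + 2 \le n_i(R) - n_i(S)$, and so $g(P) + g(Q) \le x_i$. Since $g(S) \le 1 - x_i$, we again have~\eqref{goal}.

\medskip
\noindent Case 3: $P$ is $i$-far and $Q$ is $j$-far, where $i \neq j$.
\medskip

Let $\alpha = g(T)/g_i(T) \le 1$ and $\beta = g(T)/g_j(T) \le 1$. Then $g(P) \le \alpha x_i$ and $g(Q) \le \beta x_j$, and
$$\alpha\beta \; \le \; g(T) \; \le \; g(S) \; \le \; (1 - x_i)(1 - x_j).$$
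Hence $\alpha \le 1 - x_j$ or $\beta \le 1 - x_i$, and by symmetry we may assume the former. Then
$$g(S) + g(P) + g(Q) \; \le \; (1 - x_i)(1 - x_j) + x_i(1 - x_j) + x_j \; = \; 1,$$
which completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{time}}\label{sectime}

We return to the case $r \ge 3$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{time}]
Suppose that percolation takes $T$ steps, and for each $t \in [T]$ pick a vertex $v_t$ first infected at time $t$. Let $b = \lceil \sqrt{d} \rceil$. Going through $v_1,\ldots,v_T$ in order, alternately collect $b$ vertices into a set and skip four. The resulting sequence of sets is slow, and its union has at least $bT/(b+4)$ vertices. Now apply Corollary~\ref{slowgrid}.
\end{proof}

For the lower bound we use a larger profile, so that almost all of the cable can be infected one vertex at a time.

\begin{proof}[Proof of the lower bound in Theorem~\ref{time}]
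Fix a large $m$, and embed $[m]^{r-1}$ in a hypercube as a product of geodesics. We call this set the \emph{body}, and take the corner $(1,\ldots,1)$ as the root. To each boundary vertex of the body attach $3(r-1)$ pendant vertices, called \emph{tags}, each obtained by switching on a new coordinate of its own. Divide the tags at each vertex into three classes of size $r-1$, indexed by the residues modulo $3$.

The body and the tags form a profile $F$. Indeed, a vertex outside $F$ has at most two neighbours in the body if no new coordinate is on, at most one in the body and one among the tags if one is on, and at most two among the tags otherwise; in each case it has no other neighbours in $F$. The body makes up a proportion $1 - O(1/m)$ of $F$.

Let $Z$ be the usual back-and-forth Hamilton path of $[m]^{r-1}$. It is defined recursively, by traversing the layers in order, alternately forwards and backwards. It starts at the root, and it visits the points of each axis-parallel line in monotone order.

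Take the $F$-cable of Proposition~\ref{cable} and the set $B$ of Lemma~\ref{trigger}. We define a path $W$ in $D$ from $u_1$ to $u_N$, which follows the spine through the thin slices. In each run, $W$ visits only the root of the first slice. It takes the subsequent slices in pairs, following $Z$ through the body of one and returning along $Z$ through the body of the next. If the last slice of the run is left over, then $W$ visits only its root. By $(b)$,
$$|W| \; \ge \; \left( 1 - \frac{2}{d} \right) \frac{m^{r-1}}{|F|} \, (1 - 7\eps)(r-1) \frac{n^d}{\Delta}.$$

Let $A$ initially consist of $B$, the vertex $u_1$, and the non-root body vertices of the first slice of each run. Consider a vertex $w \in W$ in a thick slice $F_t$, and count its neighbours which lie in $A$ or precede it on $W$. There is one in $F_{t-1}$, none in $F_{t+1}$, and at most one in each of the $r-1$ directions of the body. If $w$ is not a boundary vertex, then the total is exactly $r$. Otherwise, bring the total up to $r$ by adding to $A$ some tags of $w$ from class $t \pmod 3$.

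Now every vertex of $W$ other than $u_1$ has exactly $r$ neighbours which lie in $A$ or precede it, and one of these is its predecessor. A vertex of $D \setminus (A \cup W)$ has at most two neighbours in $A \cup W$. Indeed, if it is a tag, then these can only be its own body vertex and a tag in one of the two adjacent slices. If not, then it lies in a left-over slice, and they can only be the root and a vertex of the previous slice.

Together with Lemma~\ref{trigger}$(ii)$, this shows that until $u_N$ is reached, the only vertex infected at each step is the next vertex of $W$. After that, $A$ percolates by Lemma~\ref{trigger}$(iii)$. Hence $T([n]^d,r) \ge |W| - 1$, and the result follows since $m$ and $\eps$ were arbitrary.
\end{proof}

\section{Further problems}\label{further}

Theorem~\ref{two} does not identify the rate of exponential decay. When $n = 2$, Riedl's theorem~\cite{Rcube} shows that the limit below is $2^{1/4}$.

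\begin{prob}
For fixed $n \ge 3$, does $E([n]^d,2)^{1/d}$ converge as $d \to \infty$, and if so, to what?
\end{prob}

Our construction requires $r$ to be fixed. It would be interesting to treat growing thresholds, and in particular the majority process.

\begin{prob}
Is $E([2]^d,r) \sim r 2^d/d$ whenever $r \to \infty$ and $r \le d$?
\end{prob}

Finally, the gap in Theorems~\ref{main} and~\ref{time} for fixed $n \ge 3$ comes entirely from Lemma~\ref{codes}, which uses about $2d$ labels although a typical vertex has only about $\av$ neighbours. We expect that the upper bounds are the truth.

\begin{conj}
For all fixed $n,r \ge 3$, as $d \to \infty$,
$$E([n]^d,r) \; \sim \; \frac{(r-1)^2}{r} \cdot \frac{n^{d+1}}{2d(n-1)}.$$
\end{conj}

\end{document}
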